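# Gluing orbits without specification: local unstable sets, hyperspaces, and a counterexample on the Lelek fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunes, Carvalho, Cordeiro and Cueto proved that local stable and unstable sets of infinite systems with the gluing-orbit property contain perfect sets. They also proved that gluing for the hyperspace map $2^f$ forces gluing and mixing for $f$, and asked whether gluing and mixing imply specification. We strengthen both theorems and answer the question. Under a strictly weaker hypothesis, every local unstable set contains a perfect set that has full Bowen entropy in each of its open pieces. The map $2^f$ has gluing if and only if $f$ has gluing and is weakly mixing. Finally, we construct a mixing, finite-entropy homeomorphism of the Lelek fan that has gluing but not specification. No such example is expansive or zero-dimensional.

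## 1. Introduction

### Definitions

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$, and time intervals are intervals of integers. The map induced on the nonempty compact subsets of $X$, with the Hausdorff metric, is $2^f$. Put
$$d_I(x,y)=\sup_{k\in I}d(f^kx,f^ky),$$
$$W^s_\varepsilon(x)=\{y:d_{[0,\infty)}(x,y)\le\varepsilon\},\qquad W^u_\varepsilon(x)=\{y:d_{(-\infty,0]}(x,y)\le\varepsilon\}.$$

A point $z$ *$\varepsilon$-traces* the segments $(x_1,m_1),\dots,(x_n,m_n)$ *with gaps* $t_1,\dots,t_{n-1}\ge1$ if
$$d(f^{s_j+l}z,f^lx_j)\le\varepsilon\quad(0\le l\le m_j),\qquad\text{where } s_1=0,\quad s_{j+1}=s_j+m_j+t_j.$$
The map $f$ has:

- **gluing** (the gluing-orbit property [4]) if for each $\varepsilon>0$ there is $M$ such that every finite list of segments is $\varepsilon$-traced with *some* gaps $t_j\le M$;
- **specification** if for each $\varepsilon>0$ there is $N$ such that every finite list is $\varepsilon$-traced with *any prescribed* gaps $t_j\ge N$;
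- **specification of order $n$** if this holds for lists of $n$ segments;
- **weak specification** if specification holds with the condition $t_j\ge N$ replaced by $t_j\ge N_\varepsilon(m_{j+1}+1)$, for some function $N_\varepsilon(L)=o(L)$.

Allowing infinite lists does not change the gluing property [15, Lemma 2.10].

Consider the closed relations
$$R(\varepsilon,t)=\{(x,y):W^u_\varepsilon(x)\cap f^{-t}W^s_\varepsilon(y)\ne\emptyset\}$$
and the following two conditions.

**(G2)** For each $\varepsilon>0$ there is $M=M(\varepsilon)$ with $X\times X=\bigcup_{t=1}^M R(\varepsilon,t)$.

**(S2)** For each $\varepsilon>0$ there is $N$ with $R(\varepsilon,t)=X\times X$ for all $t\ge N$.

These are exactly gluing and specification for two segments. Indeed, trace $(f^{-l}x,l),(y,l)$ by $z_l$, and take a limit of $f^lz_l$ along a subsequence with constant gap.

Condition (G2) is a uniform version of the barycenter property studied in [7]. It passes to $f^{-1}$ and to factors. Condition (S2) implies topological mixing and passes to positive powers. Applied $n-1$ times at scale $\varepsilon/n$, it gives specification of order $n$.

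### Previous results

Antunes, Carvalho, Cordeiro and Cueto [1] proved the following.

- **[1, Theorem A].** If $X$ is infinite and $f$ has gluing, then for all small $\varepsilon$ and all $x$, both $W^s_\varepsilon(x)$ and $W^u_\varepsilon(x)$ contain compact perfect sets. The proof uses Sun's classification of the zero-entropy case [16].
- **[1, Theorem B].** If $2^f$ has gluing, then $f$ has gluing and is mixing.

Their Question 1 asks whether mixing and gluing imply specification. They also leave open whether gluing and specification coincide for $2^f$. For subshifts, Question 1 is known to have a positive answer (see [12]). In a related direction, Kwietniak, Łącka and Oprocha [13, Section 2] note that they know no example separating specification of finite order from specification.

For systems of positive entropy, lower bounds on the dimension of local unstable sets are known at almost every point of an ergodic measure [10]. To my knowledge, the two theorems of [1] have not been improved and the questions above have remained open.

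### New results

Write $h_B(f,Z)$ for the Bowen entropy of a set $Z\subset X$. Its definition is recalled in Section 2.

**Theorem 1.** *Let $X$ be infinite and let $f$ satisfy (G2). For $x\in X$ and $\varepsilon>0$ put*
$$P=\overline{\bigcup_{0<\varepsilon'<\varepsilon}W^u_{\varepsilon'}(x)},$$
*so that $x\in P\subset W^u_\varepsilon(x)$.*

*(a) The set $P$ is perfect. For each $x$, it equals $W^u_\varepsilon(x)$ for all but countably many $\varepsilon$.*

*(b) Every nonempty relatively open $O\subset P$ has $h_B(f,O)=h_{\rm top}(f)$. If $f$ is $\Lambda$-Lipschitz with $\Lambda>1$, then also $\dim_H O\ge h_{\rm top}(f)/\log\Lambda$.*

*(c) The points whose forward orbit is dense in $X$ are residual in $P$.*

*The same holds for local stable sets, with $f^{-1}$ in place of $f$.*

**Theorem 2.** *The following are equivalent:*

1. *$2^f$ has gluing;*
2. *$f$ has gluing and is mixing;*
3. *$f$ has gluing and is weakly mixing;*
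4. *$f$ has gluing and satisfies (S2).*

**Theorem 3.** *There is a homeomorphism $f$ of the Lelek fan, a one-dimensional planar continuum, with $h_{\rm top}(f)\le\log4$ and the following properties.*

*(a) $f$ has gluing. In fact, for each $\varepsilon$ there is $N$ such that gaps in $\{N-1,N,N+1\}$ suffice.*

*(b) $f$ satisfies (S2). Hence it is mixing and has specification of every finite order.*

*(c) $f$ has neither specification nor weak specification, and no power $f^m$ with $m\ge2$ has gluing.*

*(d) $2^f$ has gluing but not specification.*

**Theorem 4.** *Suppose that $f$ is expansive or that $X$ is zero-dimensional. Then $f$ has specification if and only if it satisfies (G2) and is totally transitive.*

Theorem 1 strengthens the conclusion of [1, Theorem A] and weakens its hypothesis. The weakening is strict, since the square of the map in Theorem 3 satisfies (G2) but does not have gluing.

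Theorem 2 turns [1, Theorem B] into a characterization. Irrational rotations show that weak mixing cannot be replaced there by total transitivity.

Theorem 3 answers both questions of [1] negatively. It also gives the example missing in [13], for the non-periodic notions. By Theorem 4, its dimension is the smallest possible.

## 2. Proof of Theorem 1

Let $B_n(y,\gamma)=\{w:d_{[0,n-1]}(y,w)<\gamma\}$. Define $h_B(Z,\gamma)$ as the infimum of those $s\ge0$ for which $Z$ has countable covers by balls $B_{n_i}(y_i,\gamma)$ with $\min n_i$ arbitrarily large and $\sum_i e^{-sn_i}$ arbitrarily small. Set $h_B(f,Z)=\lim_{\gamma\to0}h_B(Z,\gamma)$. This quantity is monotone in $Z$, and $h_B(f,X)=h_{\rm top}(f)$ [5; 14, §11].

We start with an observation:

$(*)$ Every nonempty relatively open $O\subset P$ contains a set $W^u_\delta(y)$ with $\delta>0$.

Indeed, $O$ contains some $y\in W^u_{\varepsilon'}(x)$ with $\varepsilon'<\varepsilon$. For $\delta<\varepsilon-\varepsilon'$, the set $W^u_\delta(y)$ lies in $P$ and in the closed $\delta$-ball about $y$. So it lies in $O$ when $\delta$ is small.

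**(a)** If $P$ has an isolated point, then $(*)$ gives $W^u_\delta(y)=\{y\}$ for some $y$ and $\delta$. By (G2), for every $0<\eta\le\delta$,
$$X=\bigcup_{t=1}^{M(\eta)}W^s_\eta(f^ty).\tag{1}$$
This is a finite closed cover. Each $w\in X$ therefore has a neighbourhood that meets only the members containing $w$, and this neighbourhood lies in $W^s_{2\eta}(w)$. Hence the metric $d^+=d_{[0,\infty)}$ induces the topology of $X$.

For $d^+$, the map $f$ is a surjective $1$-Lipschitz self-map of a compact metric space, so it is an isometry. Consequently $W^s_\delta(y)\subset W^u_\delta(y)=\{y\}$, and $W^s_\delta(f^ty)=\{f^ty\}$ for all $t$. By (1), $X$ is finite, a contradiction. Thus $P$ is perfect.

For $U$ in a countable base of nonempty open sets, put
$$\varepsilon_U=\inf\{r>0:W^u_r(x)\cap U\neq\emptyset\}.$$
Suppose that $\varepsilon$ differs from every $\varepsilon_U$. Then each $U$ meeting $W^u_\varepsilon(x)$ has $\varepsilon_U<\varepsilon$, and so meets $P$. Hence $P=W^u_\varepsilon(x)$.

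**(b)** By $(*)$ it suffices to compute the entropy of $W^u_\delta(y)$. We transport covers along stable sets, as is done with stable holonomies in smooth dynamics (compare [17]).

Fix $0<\gamma\le\delta$ and $M=M(\gamma)$. Let the balls $B_{n_i}(y_i,\gamma)$, with $n_i>M$, cover $W^u_\delta(y)$. For each $w\in X$ there are $z\in W^u_\gamma(y)$ and $1\le t\le M$ with $f^tz\in W^s_\gamma(w)$. If $z\in B_{n_i}(y_i,\gamma)$, then
$$w\in B_{n_i-M}(f^ty_i,2\gamma).$$
These new balls therefore cover $X$, and their total weight is $Me^{sM}\sum_ie^{-sn_i}$. Thus $h_B(X,2\gamma)\le h_B(W^u_\delta(y),\gamma)$. Let $\gamma\to0$.

The dimension bound follows in the standard way. Given $s>\dim_HO$, cover $O$ by open balls $B(y_i,r_i)$ with $\sum r_i^s$ arbitrarily small, and put $n_i=\lfloor\log_\Lambda(\gamma/r_i)\rfloor$. Then $B(y_i,r_i)\subset B_{n_i}(y_i,\gamma)$ and $\sum\Lambda^{-sn_i}\le(\Lambda/\gamma)^s\sum r_i^s$. So $h_B(f,O)\le s\log\Lambda$.

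**(c)** Let $U\subset X$ be open and nonempty. By (G2), every set $W^u_\delta(y)$ meets $\bigcup_{t\ge1}f^{-t}U$. By $(*)$, this union meets $P$ in a relatively open dense set. Intersect over a countable base.

Applying all this to $f^{-1}$ gives the statements for stable sets. ∎

## 3. Proof of Theorem 2

Put $\mathcal N(U,V)=\{n\ge0:U\cap f^{-n}V\ne\emptyset\}$. If $f$ is weakly mixing, then $\mathcal N(U,V)$ contains arbitrarily long intervals for all nonempty open $U,V$ [11].

A finite closed cover has a member with nonempty interior. So (G2) implies:

**(B)** For each $\varepsilon>0$ there are $t\ge1$ and nonempty open sets $U,V$ with $U\times V\subset R(\varepsilon,t)$.

This plays the role of a synchronizing word in symbolic dynamics (compare [3]).

**Proposition 5.** *If $f$ satisfies (G2) and is weakly mixing, then it satisfies (S2).*

*Proof.* Fix $\varepsilon>0$. We use (B) at two scales. First choose $U\times V_1\subset R(\varepsilon,t_1)$. Choose $0<\delta\le\varepsilon$ and a nonempty open set $V_1'$ whose closed $\delta$-neighbourhood lies in $V_1$. Then choose $U_2\times V\subset R(\delta,t_2)$. We claim that
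$$U\times V\subset R(2\varepsilon,s)\quad\text{for all } s\in S:=t_1+t_2+\mathcal N(V_1',U_2).\tag{2}$$

Let $(x,y)\in U\times V$, and let $w\in V_1'$ with $f^nw\in U_2$. There is $z'\in W^u_\delta(f^nw)$ with $f^{t_2}z'\in W^s_\delta(y)$. Then $f^{-n}z'\in V_1$, so there is $z\in W^u_\varepsilon(x)$ with $f^{t_1}z\in W^s_\varepsilon(f^{-n}z')$. Hence $f^{t_1+n+t_2}z\in W^s_{2\varepsilon}(y)$, which proves (2).

Choose $0<\eta\le\varepsilon$ such that $U$ and $V$ each contain a closed ball of radius $\eta$. Let $M=M(\eta)$. By weak mixing there is $N$ with $[N-2M,N]\subset S$.

Now let $x,y\in X$ be arbitrary. By (G2) there are $1\le a,b\le M$ and points $x',y'$ with
$$x'\in W^u_\eta(x),\quad f^ax'\in U,\qquad y'\in V,\quad f^by'\in W^s_\eta(y).$$
Since $N-a-b\in S$, there is $z\in W^u_{2\varepsilon}(f^ax')$ with $f^{N-a-b}z\in W^s_{2\varepsilon}(y')$. The point $f^{-a}z$ shows that $(x,y)\in R(3\varepsilon,N)$.

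For $t\ge N$, applying this to $(x,f^{N-t}y)$ gives $(x,y)\in R(3\varepsilon,t)$. ∎

*Proof of Theorem 2.* The implication $1\Rightarrow2$ is [1, Theorem B], $2\Rightarrow3$ is trivial, and $3\Rightarrow4$ is Proposition 5. We prove $4\Rightarrow1$.

Fix $\varepsilon>0$, with gluing constant $M$ and (S2) constant $N$. Given $z,w\in X$ and an interval $[a,b]$, there is a point $z''$ with
$$d_{[a,b]}(z'',w)\le2\varepsilon,\qquad d_{(-\infty,a-N]\cup[b+N,\infty)}(z'',z)\le2\varepsilon.\tag{3}$$
To see this, first choose $z'$ that is $\varepsilon$-close to $z$ on $(-\infty,a-N]$ and to $w$ on $[a,\infty)$. Then choose $z''$ that is $\varepsilon$-close to $z'$ on $(-\infty,b]$ and to $z$ on $[b+N,\infty)$.

Let $(A_j,m_j)$, $1\le j\le n$, be segments for $2^f$. Pick $x_j\in A_j$. Let $z$ be a point that $\varepsilon$-traces the longer segments $(x_j,m_j+N)$, with gaps $t_j\le M$ and starting times $s_j$. The intervals $I_j=[s_j,s_j+m_j]$ are more than $N$ apart.

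For each $i$ and each $y\in A_i$, apply (3) to $z$, $w=f^{-s_i}y$ and $I_i$, and call the resulting point $z_{i,y}$. For $0\le l\le m_j$ we have
$$d(f^{s_j+l}z_{j,y},f^ly)\le2\varepsilon,\qquad d(f^{s_j+l}z_{i,y},f^lx_j)\le3\varepsilon\quad(i\ne j).$$
Let $Z$ be the closure of the set of all $z_{i,y}$. The two inequalities show that $f^{s_j+l}Z$ and $f^lA_j$ are at Hausdorff distance at most $3\varepsilon$. So $Z$ $3\varepsilon$-traces the given segments with gaps $t_j+N\le M+N$. ∎

## 4. Proof of Theorem 3

Points of our space carry runs of a letter $\mathsf a$, weighted by heights. For each length, the runs starting in a given residue class may have asymptotic weight at most $1/2$ per unit time. Closely spaced copies of one long run, all in the same class, violate this bound.

The bound is approached so slowly, however, that two segments can be joined after slightly lowering their heights. For many segments, delays of one step will spread the runs over two classes.

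### 4.1. The space

Let $\mathcal A=\{\mathsf a,\mathsf b,\mathsf d,\mathsf u\}$ and
$$\lambda(\mathsf a)=\lambda(\mathsf b)=1,\qquad\lambda(\mathsf d)=\tfrac12,\qquad\lambda(\mathsf u)=3.$$
The use of the multipliers $1/2$ and $3$ to obtain dynamics on the Lelek fan comes from Banič, Erceg and Kennedy [2].

Give $\mathbb R^{\mathcal A}$ the maximum norm and the standard basis $(\mathbf e_\omega)_{\omega\in\mathcal A}$. Let $Y$ be the set of sequences $x=(x_k)_{k\in\mathbb Z}$ of the form
$$x_k=h_k\mathbf e_{\omega_k},\qquad h_k\in[0,1],\quad\omega_k\in\mathcal A,\quad h_{k+1}=\lambda(\omega_k)h_k.$$
Use the metric $d(x,y)=\sup_k2^{-|k|}\|x_k-y_k\|$ and the shift $(fx)_k=x_{k+1}$. The space $Y$ is compact, being a continuous image of a closed subset of $([0,1]\times\mathcal A)^{\mathbb Z}$. If $x\ne0$, all its *heights* $h_k(x)$ are positive and its *letters* $\omega_k(x)$ are uniquely determined.

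For $\ell\ge2$, let $p(\ell)$ be the least prime factor of $\ell$. A *type* is a pair $\tau=(\ell,r)$ with $r\in\mathbb Z/p(\ell)\mathbb Z$. A *run of type* $(\ell,r)$ in $x\ne0$ is an interval $[s+1,s+\ell]$ such that
$$\omega_s\omega_{s+1}\cdots\omega_{s+\ell+1}=\mathsf b\,\mathsf a^\ell\,\mathsf b,\qquad s\equiv r\pmod{p(\ell)}.$$

For a finite interval $I$, let $c_\tau(x,I)$ be the sum of $h_k(x)$ over those $k\in I$ that lie in a run of type $\tau$. Put $c_\tau(0,I)=0$. Distinct runs are disjoint, so
$$\sum_\tau c_\tau(x,I)\le|I|.\tag{4}$$
Each function $c_\tau(\cdot,I)$ is continuous on $Y$. At $x\ne0$ the finitely many relevant letters are locally constant, and at $0$ we use $c_\tau(x,I)\le\sum_{k\in I}h_k(x)$.

For $L\ge1$ put
$$\varphi_\ell(L)=\frac12+\frac{\ell}{\ell+\log L}.$$
This function decreases to $1/2$. For $1\le T<L$ it satisfies, uniformly in $\ell$,
$$\varphi_\ell(T)-\varphi_\ell(L)=\frac{\ell\log(L/T)}{(\ell+\log T)(\ell+\log L)}\le\frac{\log(L/T)}{\log L}.\tag{5}$$

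Define $X$ to be the set of $x\in Y$ such that
$$c_{(\ell,r)}(x,I)\le|I|\,\varphi_\ell(|I|)\tag{6}$$
for every type $(\ell,r)$ and every nonempty finite interval $I$. The set $X$ is closed. Since $c_{(\ell,r)}(fx,I)=c_{(\ell,r+1)}(x,I+1)$, the shift $f$ is a homeomorphism of $X$.

### 4.2. The obstruction: proof of (c)

Let $y^\ell$ have all heights $1$, the letter $\mathsf a$ on $[1,\ell]$, and the letter $\mathsf b$ elsewhere. Then $y^\ell\in X$. Indeed, its only run contributes at most $\min(\ell,L)$ on an interval of length $L$. If $L\le2\ell$ then $\varphi_\ell(L)\ge1$, and otherwise $\ell<L/2$.

**Lemma 6.** *Fix integers $\ell\ge2$ and $g\ge1$. Suppose that for every $n$ there are $z\in X$ and multiples $0=s_1<\dots<s_n$ of $p(\ell)$, with $s_{j+1}-s_j\le g$, such that*
$$\|z_{s_j+k}-y^\ell_k\|\le\tfrac14\qquad(0\le k\le\ell+1,\ 1\le j\le n).$$
*Then $g\ge3\ell/2$.*

*Proof.* The point $z$ has $n$ distinct runs of type $(\ell,0)$ inside $[1,ng+\ell]$, with heights at least $3/4$. By (6),
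$$\tfrac34n\ell\le(ng+\ell)\,\varphi_\ell(ng+\ell).$$
Divide by $n$ and let $n\to\infty$. ∎

Suppose that $f^m$ has gluing for some $m\ge2$, with constant $M$ at scale $2^{-m-1}$. Note that $d(x,y)\le2^{-m-1}$ implies $\|x_k-y_k\|\le1/4$ for $0\le k<m$. Let $\ell$ be a positive power of $m$, so that $p(\ell)$ divides $m$. Tracing $n$ copies of the $f^m$-segment $(y^\ell,\ell/m+1)$ gives the hypothesis of Lemma 6 with $g=\ell+m+mM$. For large $\ell$ this is less than $3\ell/2$, a contradiction.

Suppose that $f$ has weak specification. For even $\ell$, trace $n$ copies of $(y^\ell,\ell+1)$ at scale $1/4$, with every gap equal to the least odd $t\ge N_{1/4}(\ell+2)$. The starting times are multiples of the even number $g=\ell+1+t=\ell+o(\ell)$. This again contradicts Lemma 6. In particular, $f$ does not have specification.

### 4.3. Tracing with delays of one step

**Proposition 7.** *For every $0<\varepsilon<1/4$ there is $N$ with the following property. Let $x^1,\dots,x^n\in X$, and let $I_1,\dots,I_n$ be nonempty finite intervals with $\min I_{j+1}-\max I_j\ge N$. Then there are $z\in X$ and $\delta_j\in\{0,1\}$ such that*
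$$\|z_{k+\delta_j}-x^j_k\|\le2\varepsilon\qquad(k\in I_j,\ 1\le j\le n).\tag{7}$$
*If $n\le2$, all $\delta_j$ can be taken to be $0$.*

*Proof.* **Step 0: constants.** Since $\log3/\log2$ is irrational, the numbers $2^{-\alpha}3^\beta$, with integers $\alpha,\beta\ge1$ and $2^{-\alpha}\le\varepsilon$, are dense in $(0,\infty)$. By compactness there is an integer $C$ such that, for all real $h,h'\in[\varepsilon/4,1]$, some such pair with $\alpha,\beta\le C$ satisfies
$$1-2\varepsilon<2^{-\alpha}3^\beta h/h'<1-\varepsilon.\tag{8}$$
In particular, $2^{-C}\le\varepsilon$. Put
$$L_0=\lceil(40/\varepsilon)^{4/\varepsilon}\rceil,\qquad N=L_0+2C+2.$$

Let $J_j$ be the smallest interval containing all $k\in I_j$ with $h_k(x^j)\ge\varepsilon$. It may be empty. If every $J_j$ is empty, take $z=0$ and all $\delta_j=0$. Assume from now on that this is not the case.

**Step 1: the delays.** If $n\le2$, put all $\delta_j=0$. Suppose $n\ge3$. Call $j$ *biased* if some type $\tau_j$ has
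$$E_j:=c_{\tau_j}(x^j,J_j)-|J_j|/2>0.$$
By (4), this type is unique, $E_j\le|J_j|/2$, and
$$c_\tau(x^j,J_j)\le|J_j|/2-E_j\qquad(\tau\ne\tau_j).\tag{9}$$

Put $\delta_j=0$ for unbiased $j$. Divide the biased indices into the classes
$$\mathcal C(\tau,i)=\{j:\tau_j=\tau,\ 2^i\le|J_j|<2^{i+1}\},\qquad i\ge0.$$
Go through each class in increasing order of $j$. Put $\delta_j=1$ if the sum of $(-1)^{\delta_{j'}}E_{j'}$ over the earlier members $j'$ of the class is positive, and put $\delta_j=0$ otherwise.

Since $E_j<2^i$ on $\mathcal C(\tau,i)$, all these partial sums have absolute value at most $2^i$. Hence, for every set $F$ of consecutive members of $\mathcal C(\tau,i)$,
$$\Big|\sum_{j\in F}(-1)^{\delta_j}E_j\Big|\le2^{i+1}.\tag{10}$$

**Step 2: the point $z$.** Put $K_j=J_j+\delta_j$. At least $L_0+2C$ positions lie strictly between any two of the intervals $I_j+\delta_j$. On each nonempty $K_j$ we will have
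$$z_{k+\delta_j}=\theta_jx^j_k\quad(k\in J_j),\qquad 1-2\varepsilon\le\theta_j\le1-\varepsilon.\tag{11}$$

For the first nonempty $K_j$, take $\theta_j=1-\varepsilon$ and write the letter $\mathsf u$ at all earlier positions.

Suppose that $z$ is defined through $K_i$ and that $K_j$ is the next nonempty interval. The height just after $K_i$ is
$$h=\theta_i\,h_{\max J_i+1}(x^i)\in[\varepsilon/4,1].$$
Put $h'=h_{\min J_j}(x^j)\in[\varepsilon,1]$ and choose $\alpha,\beta$ as in (8). Fill the positions between $K_i$ and $K_j$ with the word
$$\mathsf d^\alpha\,\mathsf b\cdots\mathsf b\,\mathsf u^\beta,$$
and copy the letters of $x^j$ from $J_j$ onto $K_j$. Then (11) holds with $\theta_j=2^{-\alpha}3^\beta h/h'$.

After the last nonempty $K_j$, write $\mathsf d$ at all positions.

All heights are determined by the rule $h_{k+1}=\lambda(\omega_k)h_k$. They decrease along each added $\mathsf d$-block, stay constant along each added $\mathsf b$-block, and increase along each added $\mathsf u$-block towards a value at most $1$. So $z\in Y$.

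**Step 3: proof of (7).** For $k\in J_j$, (7) follows from (11). Let $k\in I_j\setminus J_j$. Then $h_k(x^j)<\varepsilon$, so it suffices to show that $h_{k+\delta_j}(z)\le\varepsilon$.

Outside $\bigcup_iK_i$, a height greater than $\varepsilon$ can occur only in the first $C$ positions of the $\mathsf d$-block after some $K_i$, or in the last $C$ positions of the $\mathsf u$-block before some $K_i$. If $k+\delta_j$ is such a position, the spacing forces $i=j$.

In the first case, $\max J_j+1\in I_j\setminus J_j$, so the $\mathsf d$-block starts below height $\varepsilon$. In the second case, $\min J_j-1\in I_j\setminus J_j$, so $h_{\min J_j}(x^j)<3\varepsilon$. The heights on the $\mathsf u$-block are at most one third of this. Thus (7) holds in both cases.

**Step 4: proof that $z\in X$.** The letter $\mathsf a$ occurs in $z$ only inside the intervals $K_j$. Each nonempty $K_j$ is preceded by $\mathsf u$ and followed by $\mathsf d$. So every occurrence of $\mathsf b\mathsf a^\ell\mathsf b$ in $z$ lies inside one $K_j$, and is the translate by $\delta_j$ of an occurrence in $x^j$.

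Fix a type $(\ell,r)$ and an interval $I$ of length $L$. Put
$$Q_j=I\cap K_j,\qquad\gamma_j=c_{(\ell,r-\delta_j)}(x^j,Q_j-\delta_j).$$
By (11), $c_{(\ell,r)}(z,I)\le(1-\varepsilon)\sum_j\gamma_j$. It therefore suffices to prove
$$\sum_j\gamma_j\le(1+\varepsilon)L\varphi_\ell(L).\tag{12}$$

If $L\le L_0$, at most one $Q_j$ is nonempty, and
$$\gamma_j\le c_{(\ell,r-\delta_j)}(x^j,I-\delta_j)\le L\varphi_\ell(L).$$

Let $L>L_0$, and let $T$ be the power of two with $\varepsilon L/40<T\le\varepsilon L/20$. Then $1<T<L$. We claim that
$$\sum_j\gamma_j\le L\varphi_\ell(T)+5T.\tag{13}$$

If $|Q_j|\ge T$, then (6) for $x^j$ gives $\gamma_j\le|Q_j|\varphi_\ell(T)$. Call $j$ *short* if $0<|Q_j|<T$. Since $\varphi_\ell(T)\ge1/2$ and $\sum|Q_j|\le L$, the claim follows once we show
$$\sum_{j\text{ short}}\big(\gamma_j-|Q_j|/2\big)\le5T.\tag{14}$$

Each term of (14) is at most $T/2$, which settles the case $n\le2$. Let $n\ge3$. At most two short indices have $K_j\not\subset I$, and together they contribute at most $T$. For every other short index, $Q_j=K_j$. By Step 1 and (9), its term is at most

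- $(-1)^{\delta_j}E_j$, if $j$ is biased and $\tau_j=(\ell,r)$;
- $-(-1)^{\delta_j}E_j$, if $j$ is biased and $\tau_j=(\ell,r-1)$;
- $0$, in all other cases.

Here we used that $r\ne r-1$ modulo $p(\ell)$.

Since $T$ is a power of two, an index $j\in\mathcal C(\tau,i)$ has $|K_j|<T$ exactly when $2^{i+1}\le T$. The members of a class with $K_j\subset I$ are consecutive in that class. By (10), the two relevant types together contribute at most
$$2\sum_{i\ge0:\,2^{i+1}\le T}2^{i+1}\le4T.$$
This proves (14), and hence (13).

Finally, $5T\le\varepsilon L/4$, and (5) gives
$$\varphi_\ell(T)-\varphi_\ell(L)\le\frac{\log(40/\varepsilon)}{\log L_0}\le\frac\varepsilon4.$$
So (13) yields $\sum_j\gamma_j\le L(\varphi_\ell(L)+\varepsilon/2)$. Since $\varphi_\ell(L)\ge1/2$, this implies (12). ∎

### 4.4. Completion of the proof

**Proof of (a) and (b).** Enlarge each interval by $\lceil\log_2(1/\varepsilon)\rceil$ on both sides before applying Proposition 7. After increasing $N$ accordingly, its conclusion becomes
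$$d_{I_j}(f^{\delta_j}z,x^j)\le2\varepsilon.$$
Given segments $(w_j,m_j)$, put $a_1=0$ and $a_{j+1}=a_j+m_j+N$. Take $I_j=[a_j,a_j+m_j]$ and $x^j=f^{-a_j}w_j$. Then $f^{\delta_1}z$ $2\varepsilon$-traces the segments with gaps $N+\delta_{j+1}-\delta_j$. This proves (a).

The case $n=2$, which needs no delays, gives specification of order two. This is (S2), so (b) holds.

**Proof of (d).** By Theorem 2, $2^f$ has gluing. If a compact set traces segments of singletons, then each of its points traces the corresponding segments of $f$ with the same gaps. So specification for $2^f$ would contradict (c).

**Entropy.** For a fixed word of length $n$, the possible vectors of heights lie on a single line segment in $[0,1]^n$. Hence the blocks $(x_1,\dots,x_n)$ of points of $X$ are covered by $4^n\lceil1/\varepsilon\rceil$ sets of diameter at most $\varepsilon$ in the maximum norm. Therefore $h_{\rm top}(f)\le\log4$.

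**Topology.** Send $x\ne0$ to $((\omega_k(x))_k,h_0(x))$ in the cone over the Cantor set $\mathcal A^{\mathbb Z}$, and send $0$ to the vertex. This map is continuous and injective, so it embeds $X$ in the Cantor fan. Since $\theta X\subset X$ for $0\le\theta\le1$, the image is a union of segments from the vertex. In particular, it is a continuum.

A point with $\sup_kh_k=1$ is the tip of its segment, and hence an endpoint of $X$. Every point with dense orbit has this property, because $X$ contains $y^2$. Such points are dense, by (b). A nondegenerate subcontinuum of the Cantor fan with dense endpoints is homeomorphic to the Lelek fan [6, 8]. ∎

## 5. Proof of Theorem 4

Specification implies (S2), and hence (G2) and total transitivity. We prove the converse.

### The expansive case

Choose $c>0$ such that $d_{\mathbb Z}(x,y)\le c$ implies $x=y$. By compactness, for each $\eta>0$ there is an integer $\rho(\eta)\ge1$ such that
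$$d_{[-\rho(\eta),\rho(\eta)]}(x,y)\le c\ \Longrightarrow\ d(x,y)\le\eta.\tag{15}$$
The next lemma is a form of the usual control of errors in repeated gluing (compare [9]).

**Lemma 8.** *Let $2\varepsilon\le c$. Suppose that $b_{j+1}-b_j\ge\rho(\varepsilon)$ for all $j$, and that $d_{(-\infty,b_j]}(z_{j+1},z_j)\le\varepsilon$ for $0\le j<k$. Then $d_{(-\infty,b_j]}(z_k,z_j)\le2\varepsilon$ for $0\le j<k$.*

*Proof.* Use downward induction on $j$. The case $j=k-1$ is given. If the claim holds for $j$, then (15) gives $d_{(-\infty,b_{j-1}]}(z_k,z_j)\le\varepsilon$. The triangle inequality gives the claim for $j-1$. ∎

**Step 1: for every nonempty open $O$ there is $q\ge1$ with $q\mathbb N\subset\mathcal N(O,O)$.**

Choose $0<\varepsilon\le c/2$ and a nonempty open $O'$ whose closed $2\varepsilon$-neighbourhood lies in $O$. Take $U\times V\subset R(\varepsilon,t)$ from (B). Choose $\eta>0$ and a nonempty open $U'$ whose closed $\eta$-neighbourhood lies in $U$. By transitivity there are $w\in V$ and $0\le i\le n$ with
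$$f^iw\in O',\qquad f^nw\in U',\qquad n\ge\max\{\rho(\eta),\rho(\varepsilon)\}.$$

Put $q=n+t$ and $z_0=w$. Suppose that $f^{jq}z_j\in W^s_\varepsilon(w)$. By (15), $f^{jq+n}z_j\in U$. Since $w\in V$, there is $z_{j+1}$ with
$$d_{(-\infty,jq+n]}(z_{j+1},z_j)\le\varepsilon,\qquad f^{(j+1)q}z_{j+1}\in W^s_\varepsilon(w).$$
Lemma 8 gives $d_{(-\infty,n]}(z_k,w)\le2\varepsilon$ for all $k$. Hence both $f^iz_k$ and $f^{kq+i}z_k$ lie in $O$.

**Step 2: $f$ is weakly mixing.**

Let $U_1,V_1,U_2,V_2$ be nonempty open sets. Choose $a\ge0$ with $O=U_1\cap f^{-a}V_1\ne\emptyset$. Step 1 gives $q$ with $a+q\mathbb N\subset\mathcal N(U_1,V_1)$. Transitivity of $f^q$ gives $k\ge1$ with $kq\in\mathcal N(U_2,f^{-a}V_2)$. So $a+kq$ lies in both $\mathcal N(U_1,V_1)$ and $\mathcal N(U_2,V_2)$.

**Step 3: specification.**

By Proposition 5, $f$ satisfies (S2). Given $0<\varepsilon\le c/2$, take an (S2) constant $N\ge\rho(\varepsilon)$. Let $w_0,\dots,w_k\in X$, and let $[a_j,b_j]$ be intervals with $a_{j+1}-b_j\ge N$.

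Put $z_0=w_0$. Choose $z_{j+1}$ that is $\varepsilon$-close to $z_j$ on $(-\infty,b_j]$ and to $w_{j+1}$ on $[a_{j+1},\infty)$. By Lemma 8, $d_{[a_j,b_j]}(z_k,w_j)\le3\varepsilon$ for every $j$. This is specification.

### The zero-dimensional case

Given $\varepsilon>0$, code orbits by a finite clopen partition of mesh at most $\varepsilon$. The resulting subshift is an expansive factor of $X$, and it inherits (G2) and total transitivity. So it has specification. Trace the coded segments closely enough that the zeroth symbols agree at all prescribed times. Any preimage of the tracing point $\varepsilon$-traces the original segments with the same gaps. ∎
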